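\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}

\newcommand{\vb}{\mathbf{v}}
\newcommand{\wb}{\mathbf{w}}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\zb}{\mathbf{z}}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\nb}{\mathbf{n}}
\newcommand{\pb}{\mathbf{p}}
\newcommand{\xib}{\boldsymbol{\xi}}
\newcommand{\omb}{\boldsymbol{\omega}}
\newcommand{\Vb}{\overline{\mathbf{V}}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\unifSo}{u_{S^2}(\ud \boldsymbol{\omega})}
\newcommand{\rthree}{\mathbb{R}^3}
\newcommand{\intethree}{\int_{\mathbb{R}^3}}
\newcommand{\DD}{\mathrm{C}^{2}_{b}(\mathbb{R}^3)}
\newcommand{\mm}{\mathfrak{m}_2}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
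\newcommand{\pair}[2]{\langle #1, #2 \rangle}

\title{\textbf{A short proof of Dolera's theorem on the homogeneous Boltzmann equation for Maxwellian molecules with singular kernels}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dolera proved that the spatially homogeneous Boltzmann equation for Maxwellian molecules has a weak solution whenever the initial datum is a probability measure with finite energy and the kernel satisfies $\int_{-1}^{1} x^2 b(x) \ud x < +\infty$. This solution conserves momentum and energy, its covariance matrix becomes isotropic, and a superquadratic moment is bounded uniformly in time and in the kernel. We give an elementary, self-contained proof of the whole statement. The moment bound, originally obtained from a representation by random trees, follows here from two inequalities that are preserved by a single collision.
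\end{abstract}

\noindent{\small\textbf{Keywords}: Boltzmann equation; invariant convex set; Maxwellian molecules; uniform integrability; very weak cutoff; Wild sum}

\section{Introduction and main results} \label{sect:intro}

The subject of this note is the spatially homogeneous Boltzmann equation for \emph{Maxwellian molecules},
\begin{equation} \label{eq:boltzmann}
\begin{split}
\frac{\partial}{\partial t} f(\vb, t) = \intethree\int_{S^2} & [f(\vb_{\ast}, t) f(\wb_{\ast}, t) - f(\vb, t) f(\wb, t)] \\
&\times b\Big(\frac{\wb - \vb}{|\wb - \vb|} \cdot \omb \Big) \unifSo \ud \wb .
\end{split}
\end{equation}
Here $u_{S^2}$ is the uniform probability measure (p.m.) on the unit sphere, and
$$
\vb_{\ast} := \vb + [(\wb - \vb) \cdot \omb] \omb, \qquad \wb_{\ast} := \wb - [(\wb - \vb) \cdot \omb] \omb
$$
are the velocities after a collision. By a \emph{kernel} we mean an even measurable function $b : [-1,1] \to [0,+\infty]$. Its singularity is restricted only by the \emph{very weak cutoff} condition
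\begin{equation} \label{eq:vwcutoff}
\int_{-1}^{1} x^2 b(x) \ud x < +\infty .
\end{equation}
Throughout, the initial datum is a Borel p.m. $\mu_0$ on $\rthree$ with
$$
\mm := \intethree |\vb|^2 \mu_0(\ud\vb) < +\infty, \qquad \Vb := \intethree \vb \mu_0(\ud\vb).
$$

Since the work of Arkeryd \cite{ark}, singular kernels have usually been treated by truncation and passage to the limit. For measure solutions in the Maxwellian case, see \cite{caka,morimoto,puto,ta,tovil}. Under the hypotheses above, Dolera \cite{dolera} constructed a solution whose second moments are uniformly integrable over all $t \geq 0$, with a bound independent of $b$, in answer to a question of Carlen and Lu \cite{cl}. This bound is the difficult part of his theorem. Its proof uses the representation of \cite{dore}, built from McKean trees and random rotations, together with a refined de la Vall\'ee Poussin lemma and a Fuk--Nagaev inequality taken from \cite{pe}. Among later works, Morimoto, Wang and Yang \cite{mwy} propagate moments of order greater than two on bounded time intervals by a Povzner inequality. Kepka \cite[Proposition 2.1]{kepka} proves well-posedness at finite energy for kernels with a power-like singularity. These two results do not include the uniform bound, and we know of no earlier proof of the complete statement besides that of \cite{dolera}.

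Our proof is modeled on the identity
$$
\E (X+Y)^4 = \E X^4 + \E Y^4 + 6\, \E X^2\, \E Y^2
$$
for independent centered random variables. The fourth moment of $\mu_0$ may be infinite, but an inequality of the same shape holds for an explicit superquadratic weight which $\mu_0$ does integrate. This inequality yields a convex set of p.m.'s which contains $\mu_0$ and is invariant under the gain operator of every normalized kernel. The moment bound and the compactness of the approximating solutions follow at once. No tree representation, deviation inequality, Povzner inequality, Fourier transform or coupling of solutions is needed.

The other ingredients are known. The angular average in Lemma \ref{lm:weak} is used as in \cite{lumo,villNew}, and test functions with bounded Hessian appear in \cite{kepka}. The theory of summable kernels goes back to Wild \cite{wil} and Morgenstern \cite{mor}. The reflection in Lemma \ref{lm:invariant} is the one behind Bobylev's identity \cite{bob}. Carrying an estimate along the Wild expansion is a familiar device, used for Gevrey regularity in \cite{dft}. The closed equations for the moments belong to the theory of Ikenberry and Truesdell \cite{iktr}. Lemma \ref{lm:weight} combines de la Vall\'ee Poussin's construction with an inequality of Rosenthal type \cite{ros}. The plan of passing to the limit by uniform integrability is Dolera's. Our contribution is the choice of the weight and of the invariant set. All the facts about the Boltzmann equation that we use are proved below.

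Subsection \ref{sect:weak} fixes the notion of solution, Subsection \ref{sect:grad} concerns summable kernels, and Subsection \ref{sect:main} states the theorem. The proofs are in Section \ref{sect:proofs}.

\subsection{Weak form of the equation} \label{sect:weak}

Write $\pair{\psi}{\zeta} := \int \psi \,\ud\zeta$, and let $\Rightarrow$ denote weak convergence of p.m.'s. Let $\T$ be the space of $\mathrm{C}^2$ functions on $\rthree$ with bounded Hessian. Its elements grow at most quadratically. It contains the polynomials of degree at most two, as well as the space $\DD$ of $\mathrm{C}^2$ functions that are bounded together with their first and second derivatives.

Put $\zb := \wb - \vb$ and $\ub := \zb/|\zb|$, with $\ub$ a fixed unit vector if $\zb = \mathbf{0}$. Decompose $\omb = x\ub + \sqrt{1-x^2}\,\eb$, where $x \in [-1,1]$ and $\eb$ lies on the unit circle orthogonal to $\ub$. Under $u_{S^2}$, the variables $x$ and $\eb$ are independent and uniform. Denote by $\theta$ the angular coordinate of $\eb$, and by $\Av$ the average over $\eb$. Then
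$$
\vb_{\ast} = \vb + \pb, \qquad \wb_{\ast} = \wb - \pb, \qquad \pb := x^2 \zb + x\sqrt{1-x^2}\,|\zb|\,\eb .
$$
Suppressing the dependence on $\vb, \wb, \eb$ in the first line, define
\begin{align*}
\Delta_{\psi}(x) &:= \psi(\vb + \pb) + \psi(\wb - \pb) - \psi(\vb) - \psi(\wb), \\
L_b\psi(\vb, \wb) &:= \frac{1}{2} \int_{0}^{1} \Av[\Delta_{\psi}(x)]\, b(x) \ud x .
\end{align*}
Since $\Av[\Delta_{\psi}(x)]$ is even in $x$, the usual symmetric weak form of \eqref{eq:boltzmann} reads
\begin{equation} \label{eq:weak}
\frac{\ud}{\ud t} \pair{\psi}{\mu(t)} = \pair{L_b\psi}{\mu(t) \otimes \mu(t)} .
\end{equation}

\begin{lm} \label{lm:weak}
Let $b$ satisfy \eqref{eq:vwcutoff}, and let the Hessian of $\psi \in \T$ have operator norm at most $M$. Then $L_b\psi$ is continuous on $\mathbb{R}^6$ and
\begin{equation} \label{eq:Lbound}
|L_b\psi(\vb, \wb)| \leq M |\wb - \vb|^2 \int_{0}^{1} x^2 b(x) \ud x .
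\end{equation}
If $\psi \in \DD$ and $\zeta$ is a p.m. with finite second moments, then $\pair{L_b\psi}{\zeta \otimes \zeta}$ equals the absolutely convergent integral
\begin{equation} \label{eq:remainder}
\frac{1}{8\pi} \iint_{\vb \neq \wb} \int_{-1}^{1} \int_{0}^{2\pi} \int_{0}^{1} (1-s) \Delta_{\psi}''(sx)\, x^2 b(x) \,\ud s\, \ud\theta\, \ud x\, \zeta(\ud\vb) \zeta(\ud\wb) .
\end{equation}
\end{lm}

When $\Delta_{\psi}''$ is expanded by the chain rule, \eqref{eq:remainder} becomes formula (5) of \cite{dolera}. The next definition therefore coincides with Definition 2 of that paper.

\begin{defin}[Weak solution] \label{defin:solution}
A family $\{\mu(t)\}_{t \geq 0}$ of Borel p.m.'s on $\rthree$ with finite second moments is a \emph{weak solution} with initial datum $\mu_0$ if $\mu(0) = \mu_0$ and, for every $\psi \in \DD$, the function $t \mapsto \pair{\psi}{\mu(t)}$ is continuous for $t \geq 0$, is of class $\mathrm{C}^1$ for $t > 0$, and satisfies \eqref{eq:weak} for $t > 0$.
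\end{defin}

\subsection{The Grad cutoff case} \label{sect:grad}

Suppose that $b$ is summable and normalized by
\begin{equation} \label{eq:cutoff}
\int_{0}^{1} b(x) \ud x = 1 .
\end{equation}
Then $b(\nb \cdot \omb) \unifSo$ is a p.m. for each unit vector $\nb$. The \emph{gain operator} assigns to two p.m.'s $\zeta, \eta$ the p.m. $\Q[\zeta, \eta]$ defined by
$$
\pair{\psi}{\Q[\zeta, \eta]} := \intethree \intethree \int_{S^2} \psi(\vb_{\ast})\, b(\ub \cdot \omb) \unifSo \zeta(\ud\vb) \eta(\ud\wb) .
$$
Exchanging $\vb$ with $\wb$ exchanges $\vb_{\ast}$ with $\wb_{\ast}$. Hence, for $\psi \in \T$ and p.m.'s with finite second moments, \eqref{eq:weak} is equivalent to
\begin{equation} \label{eq:gainloss}
\frac{\ud}{\ud t} \pair{\psi}{\mu(t)} = \pair{\psi}{\Q[\mu(t), \mu(t)] - \mu(t)} .
\end{equation}
The \emph{Wild sum} is the mixture
\begin{equation} \label{eq:wild}
\mu(t) := \sum_{k \geq 1} e^{-t} (1 - e^{-t})^{k-1} \Q_k ,
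\end{equation}
where $\Q_1 := \mu_0$ and $\Q_{k+1} := \frac{1}{k} \sum_{j=1}^{k} \Q[\Q_j, \Q_{k+1-j}]$.

\begin{thm} \label{thm:cutoff}
There is a continuous, non-decreasing function $q : [0,+\infty) \to [0,+\infty)$, which diverges at infinity and depends only on $\mu_0$, such that the following holds for every kernel satisfying \eqref{eq:cutoff}. The Wild sum is the unique weak solution with initial datum $\mu_0$, it satisfies \eqref{eq:weak} for all $\psi \in \T$ and $t \geq 0$, and
\begin{equation} \label{eq:moment}
\sup_{t \geq 0} \intethree |\vb|^2 q(|\vb|) \mu(\ud\vb, t) \leq C(\mu_0) := 4^5 (1 + \mm^2) .
\end{equation}
\end{thm}

\subsection{Main results} \label{sect:main}

The following is Theorem 5 of \cite{dolera}. The null kernel is excluded there implicitly, through the division by $B_n$.

\begin{thm} \label{thm:main}
Let $b$ satisfy \eqref{eq:vwcutoff} and not vanish almost everywhere. Put $B_n := \int_{0}^{1} [b(x) \wedge n] \ud x$, and let $\mu_n(t)$ be the weak solution with kernel $(b \wedge n)/B_n$ and initial datum $\mu_0$. There exist a subsequence $\{n_l\}$ and a weak solution $\{\mu(t)\}_{t \geq 0}$, with kernel $b$ and initial datum $\mu_0$, such that $\mu_{n_l}(B_{n_l} t) \Rightarrow \mu(t)$ for every $t \geq 0$. Moreover:
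\begin{enumerate}
\item[i)] The bound \eqref{eq:moment} holds with the same $q$ and $C(\mu_0)$ as in Theorem \ref{thm:cutoff}, and
$$
\lim_{\rho \to +\infty} \sup_{t \geq 0} \int_{|\vb| \geq \rho} |\vb|^2 \mu(\ud\vb, t) = 0 .
$$
\item[ii)] For every $t \geq 0$, $\intethree \vb \mu(\ud\vb, t) = \Vb$ and $\intethree |\vb|^2 \mu(\ud\vb, t) = \mm$.
\item[iii)] For $i, j \in \{1,2,3\}$,
$$
\lim_{t \to +\infty} \Big[ \intethree v_i v_j \mu(\ud\vb, t) - \overline{V}_i \overline{V}_j \Big] = \frac{\delta_{ij}}{3} \intethree |\vb - \Vb|^2 \mu_0(\ud\vb) .
$$
\item[iv)] If $R$ is an orthogonal matrix and $f_R(\vb) := R\vb$, then $\{\mu(t) \circ f_R^{-1}\}_{t \geq 0}$ is a weak solution with initial datum $\mu_0 \circ f_R^{-1}$.
\end{enumerate}
\end{thm}

Under \eqref{eq:cutoff}, uniqueness identifies this solution with the Wild sum. Properties ii)--iv) thus need no separate proof in the cutoff case.

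\section{Proofs} \label{sect:proofs}

We begin with Lemma \ref{lm:weak}. The weight and the invariant set are constructed in Subsection \ref{sect:prep}, and the two theorems are then deduced in turn.

\subsection{Proof of Lemma \ref{lm:weak}}

We have $\Av[\pb] = x^2 \zb$ and $|\pb|^2 = x^2 |\zb|^2$. By Taylor's formula, $\Delta_{\psi}(x)$ differs from $[\nabla\psi(\vb) - \nabla\psi(\wb)] \cdot \pb$ by at most $M|\pb|^2$. Therefore
$$
|\Av[\Delta_{\psi}(x)]| \leq 2M x^2 |\zb|^2 ,
$$
which gives \eqref{eq:Lbound}. For fixed $x$, this bound shows that $\Av[\Delta_{\psi}(x)]$ is continuous in $(\vb, \wb)$ where $\zb = \mathbf{0}$. It is continuous elsewhere because an orthonormal basis of $\ub^{\perp}$ can locally be chosen continuously. Dominated convergence gives the continuity of $L_b\psi$.

Now let $\psi \in \DD$. Differentiation in $x$ gives $|\pb'|^2 = |\zb|^2 (1-x^2)^{-1}$ and $|\pb''| \leq 5|\zb| (1-x^2)^{-3/2}$. Since $1 - s^2x^2 \geq 1-s$, there is a constant $c_{\psi}$ with
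$$
(1-s) |\Delta_{\psi}''(sx)| \leq c_{\psi} (|\zb| + |\zb|^2) (1-s)^{-1/2} .
$$
Thus \eqref{eq:remainder} converges absolutely. Its value follows from
$$
x^2 \int_{0}^{1} (1-s) \Delta_{\psi}''(sx) \ud s = \Delta_{\psi}(x) - x \Delta_{\psi}'(0) \qquad (|x| < 1),
$$
because $\Delta_{\psi}'(0) = |\zb|\, [\nabla\psi(\vb) - \nabla\psi(\wb)] \cdot \eb$ has average zero. \qed

\subsection{Some preparatory results} \label{sect:prep}

\begin{lm} \label{lm:weight}
There is a continuous, strictly increasing function $q : [0,+\infty) \to [0,+\infty)$, which diverges at infinity and depends only on $\mu_0$, such that $F(x) := x^2 q(|x|)$ has the following properties:
\begin{enumerate}
\item[a)] $\intethree F(|\vb - \Vb|) \mu_0(\ud\vb) \leq 1$;
\item[b)] $F(x) \leq x^4$ and $F(\lambda x) \leq \max\{\lambda^2, \lambda^4\} F(x)$ for all real $x$ and $\lambda$;
\item[c)] if $X, Y$ are independent, centered, square-integrable real random variables, then
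$$
\E F(X+Y) \leq \E F(X) + \E F(Y) + 2\, \E X^2\, \E Y^2 .
$$
\end{enumerate}
\end{lm}

\begin{proof}
For $r > 0$ put $h_r(x) := x^4/(r^2 + x^2) \leq x^2$. By dominated convergence, we can choose $r_k \geq 2^k$ with $\intethree h_{r_k}(|\vb - \Vb|) \mu_0(\ud\vb) \leq 2^{-k}$. Set
$$
q(x) := \sum_{k \geq 1} \frac{x^2}{r_k^2 + x^2}, \qquad \text{so that} \qquad F = \sum_{k \geq 1} h_{r_k} .
$$
The $k$-th term of $q$ is at most $4^{-k}x^2$ and increases strictly from $0$ to $1$ on $[0,+\infty)$. This gives the stated properties of $q$ and the bound $F(x) \leq x^4$. Property a) holds by construction, and the second inequality in b) holds for each $h_r$.

To prove c), fix $h = h_r$. From $h(x) = x^2 - r^2 + r^3 \operatorname{Im} (x - ir)^{-1}$ we get $|h''''| \leq 24/r^2$. Also $h(0) = h'(0) = h''(0) = 0$. For fixed $y$, the function $g(x) := h(x+y) - h(x) - y h'(x)$ thus satisfies $g(0) = h(y)$, $g'(0) = h'(y)$ and
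$$
g''(x) = h''(x+y) - h''(x) - y h'''(x) \leq 12 y^2/r^2 .
$$
Taylor's formula for $g$ yields
$$
h(x+y) \leq h(x) + h(y) + y h'(x) + x h'(y) + 6 x^2 y^2/r^2 .
$$
Substitute $(X, Y)$ and take expectations. All terms are integrable, as $h'$ grows at most linearly, and the two terms containing $h'$ have mean zero. Summing over $r = r_k$ gives c), because $6 \sum_{k \geq 1} 4^{-k} = 2$.
\end{proof}

Write $\ell_{\xib}(\vb) := \xib \cdot (\vb - \Vb)$. Let $\K$ be the set of p.m.'s $\zeta$ on $\rthree$ with mean $\Vb$ such that, whenever $|\xib| \leq 1$,
\begin{equation} \label{eq:K}
\pair{\ell_{\xib}^2}{\zeta} \leq \mm |\xib|^2, \qquad \pair{F(\ell_{\xib})}{\zeta} \leq |\xib|^2 + \mm^2 |\xib|^4 .
\end{equation}
This set does not depend on $b$, and it is closed under finite and countable mixtures.

\begin{lm} \label{lm:invariant}
The set $\K$ contains $\mu_0$, and $\intethree F(|\vb|) \zeta(\ud\vb) \leq 4^5 (1 + \mm^2)$ for all $\zeta \in \K$. If $b$ satisfies \eqref{eq:cutoff} and $\zeta, \eta \in \K$, then $\Q[\zeta, \eta] \in \K$.
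\end{lm}

\begin{proof}
The first inequality in \eqref{eq:K} holds for $\mu_0$ because $\intethree |\vb - \Vb|^2 \mu_0(\ud\vb) \leq \mm$. The second follows from a), since $F(\ell_{\xib}(\vb)) \leq |\xib|^2 F(|\vb - \Vb|)$ by b).

Next, $|\vb|$ is at most four times the largest of $|\Vb|$ and the three numbers $|v_i - \overline{V}_i|$. By b) and $|\Vb|^2 \leq \mm$,
$$
F(|\vb|) \leq 4^4 \Big[ \mm^2 + \sum_{i=1}^{3} F(v_i - \overline{V}_i) \Big] .
$$
Applying \eqref{eq:K} to the coordinate vectors gives the moment bound.

For the invariance, fix $\xib$ with $0 < |\xib| \leq 1$. Put $\nb := \xib/|\xib|$, $\xib_{-} := (\xib \cdot \omb)\omb$ and $\xib_{+} := \xib - \xib_{-}$. Then $|\xib_{+}|^2 + |\xib_{-}|^2 = |\xib|^2$ and
$$
\ell_{\xib}(\vb_{\ast}) = \ell_{\xib}(\vb) + |\xib|\,|\zb|\, (\nb \cdot \omb)(\ub \cdot \omb) = \ell_{\xib_{+}}(\vb) + \ell_{\xib_{-}}(\wb) .
$$
For fixed $\vb, \wb$, apply to $\omb$ a reflection that exchanges $\ub$ and $\nb$. It preserves $u_{S^2}$ and the middle expression, and it turns $b(\ub \cdot \omb)$ into $b(\nb \cdot \omb)$, which does not depend on $\vb, \wb$. By Fubini's theorem, the law of $\ell_{\xib}$ under $\Q[\zeta, \eta]$ is therefore the mixture, with respect to $b(\nb \cdot \omb) \unifSo$, of the laws under $\zeta \otimes \eta$ of
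$$
X + Y, \qquad \text{where } X := \ell_{\xib_{+}}(\vb), \quad Y := \ell_{\xib_{-}}(\wb) .
$$
For each $\omb$, the variables $X$ and $Y$ are independent and centered. Hence $\E(X+Y) = 0$ and, by \eqref{eq:K} and c),
\begin{align*}
\E (X+Y)^2 &\leq \mm (|\xib_{+}|^2 + |\xib_{-}|^2) = \mm |\xib|^2, \\
\E F(X+Y) &\leq |\xib_{+}|^2 + |\xib_{-}|^2 + \mm^2 \big( |\xib_{+}|^4 + |\xib_{-}|^4 + 2 |\xib_{+}|^2 |\xib_{-}|^2 \big) \\
&= |\xib|^2 + \mm^2 |\xib|^4 .
\end{align*}
Averaging these three relations over $\omb$ shows that $\Q[\zeta, \eta] \in \K$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cutoff}}

Take $q$ from Lemma \ref{lm:weight}. By Lemma \ref{lm:invariant} and induction, every $\Q_k$ lies in $\K$. So does the mixture \eqref{eq:wild}, which proves \eqref{eq:moment}.

For $\psi \in \T$, the quantity $\pair{|\psi|}{\zeta}$ is bounded on $\K$. We may thus differentiate \eqref{eq:wild} term by term and rearrange:
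\begin{align*}
\Big( \frac{\ud}{\ud t} + 1 \Big) \pair{\psi}{\mu(t)} &= \sum_{k \geq 1} k e^{-2t} (1 - e^{-t})^{k-1} \pair{\psi}{\Q_{k+1}} \\
&= \sum_{i, j \geq 1} e^{-2t} (1 - e^{-t})^{i+j-2} \pair{\psi}{\Q[\Q_i, \Q_j]} .
\end{align*}
The last sum is $\pair{\psi}{\Q[\mu(t), \mu(t)]}$, and it is continuous in $t$. This proves \eqref{eq:gainloss} and shows that the Wild sum is a weak solution.

Let $\tilde{\mu}(t)$ be another weak solution with initial datum $\mu_0$. The total variation norm
$$
D(t) := \sup \{ \pair{\psi}{\mu(t) - \tilde{\mu}(t)} : \psi \in \DD,\ |\psi| \leq 1 \}
$$
is bounded and lower semicontinuous in $t$. By bilinearity, the total variation norm of $\Q[\mu(t), \mu(t)] - \Q[\tilde{\mu}(t), \tilde{\mu}(t)]$ is at most $2D(t)$. Integrating \eqref{eq:gainloss} gives $D(t) \leq 3 \int_{0}^{t} D(s) \ud s$, so $D = 0$ by Gronwall's lemma. \qed

\subsection{Proof of Theorem \ref{thm:main}}

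Let $\M$ be the set of p.m.'s $\zeta$ with $\intethree F(|\vb|) \zeta(\ud\vb) \leq C(\mu_0)$. Its elements satisfy
\begin{equation} \label{eq:tails}
\int_{|\vb| \geq \rho} |\vb|^2 \zeta(\ud\vb) \leq \frac{C(\mu_0)}{q(\rho)} \qquad (\rho > 0) .
\end{equation}
Thus $\M$ is tight and has bounded second moments. It is weakly closed because $F$ is continuous and non-negative, so it is weakly compact by Prokhorov's theorem. If $\zeta_l \Rightarrow \zeta$ in $\M$, then $\zeta_l \otimes \zeta_l \Rightarrow \zeta \otimes \zeta$, and $|\vb|^2 + |\wb|^2$ is uniformly integrable with respect to these products by \eqref{eq:tails}. Lemma \ref{lm:weak} then shows that, for every $\psi \in \T$, the functional
$$
\Lambda_{\psi}(\zeta) := \pair{L_b\psi}{\zeta \otimes \zeta}
$$
is bounded and weakly continuous on $\M$.

Put $\nu_n(t) := \mu_n(B_n t)$. By Theorem \ref{thm:cutoff} and the linearity of $L_b$ in $b$, we have $\nu_n(t) \in \M$ and
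\begin{equation} \label{eq:approx}
\pair{\psi}{\nu_n(t)} = \pair{\psi}{\mu_0} + \int_{0}^{t} \pair{L_{b \wedge n}\psi}{\nu_n(s) \otimes \nu_n(s)} \ud s \qquad (\psi \in \T) .
\end{equation}
For fixed $\psi$, \eqref{eq:Lbound} shows that the integrand is bounded uniformly in $n$ and $s$. It also shows that the integrand differs from $\Lambda_{\psi}(\nu_n(s))$ by at most a constant times $\int_{0}^{1} x^2 [b(x) - b(x) \wedge n] \ud x$, which tends to zero by \eqref{eq:vwcutoff}.

In particular, the functions $t \mapsto \pair{\psi}{\nu_n(t)}$ are Lipschitz, uniformly in $n$. Weak convergence on $\M$ is metrized by $\sum_{j} 2^{-j} (1 \wedge |\pair{\psi_j}{\zeta - \eta}|)$, where $\{\psi_j\} \subset \mathrm{C}^{\infty}_c(\rthree)$ is dense in $\mathrm{C}_0(\rthree)$. The curves $\nu_n$ are therefore equicontinuous with values in a compact metric space. The Ascoli--Arzel\`a theorem provides a subsequence $\{n_l\}$ and a continuous curve $\mu : [0,+\infty) \to \M$ with $\nu_{n_l}(t) \Rightarrow \mu(t)$ for all $t \geq 0$. Dominated convergence in \eqref{eq:approx} gives
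\begin{equation} \label{eq:limit}
\pair{\psi}{\mu(t)} = \pair{\psi}{\mu_0} + \int_{0}^{t} \Lambda_{\psi}(\mu(s)) \ud s \qquad (\psi \in \T) .
\end{equation}
The integrand is continuous, so $\{\mu(t)\}_{t \geq 0}$ is a weak solution.

Point i) follows from $\mu(t) \in \M$ and \eqref{eq:tails}. Point ii) follows from \eqref{eq:limit}, since $\Delta_{\psi} = 0$ for $\psi(\vb) = v_i$ and for $\psi(\vb) = |\vb|^2$.

For iii), take $\psi(\vb) = v_i v_j$, so that $\Delta_{\psi} = 2 p_i p_j - p_i z_j - z_i p_j$. From $\Av[\eb] = \mathbf{0}$ and $\Av[e_i e_j] = \frac{1}{2} (\delta_{ij} - u_i u_j)$ we obtain
$$
\Av[\Delta_{\psi}(x)] = x^2 (1-x^2) \big( |\zb|^2 \delta_{ij} - 3 z_i z_j \big) .
$$
Let $\Sigma(t)$ be the covariance matrix of $\mu(t)$. By ii), its trace has the constant value $\tau := \intethree |\vb - \Vb|^2 \mu_0(\ud\vb)$. Since $\pair{z_i z_j}{\mu(t) \otimes \mu(t)} = 2\Sigma_{ij}(t)$, equation \eqref{eq:limit} becomes
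$$
\Sigma_{ij}'(t) = \kappa\, [\tau \delta_{ij} - 3 \Sigma_{ij}(t)], \qquad \kappa := \int_{0}^{1} x^2 (1-x^2) b(x) \ud x > 0 .
$$
Hence $\Sigma_{ij}(t) - \tau\delta_{ij}/3 = e^{-3\kappa t} [\Sigma_{ij}(0) - \tau\delta_{ij}/3]$, which tends to zero.

For iv), note that, when $\zb \neq \mathbf{0}$, the matrix $R$ carries the uniform law on the unit circle orthogonal to $\zb$ to the uniform law on the unit circle orthogonal to $R\zb$. Consequently $L_b(\psi \circ f_R)(\vb, \wb) = L_b\psi(R\vb, R\wb)$, both sides being zero when $\zb = \mathbf{0}$. Equation \eqref{eq:weak} for $\mu(t)$ with test function $\psi \circ f_R$ is thus equation \eqref{eq:weak} for $\mu(t) \circ f_R^{-1}$ with test function $\psi$. \qed

\end{document}
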